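\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\va{\varepsilon}
\def\OO{\mathbb{O}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}

\begin{document}
\title{On the universality of the octonions and\\ of quasi-Hopf module algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonassociative algebra embeds in the tensor product of
the octonions with an associative algebra, hence in an algebra of infinite
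octonion matrices. We deduce that every complex quasi-Hopf algebra of
sufficiently large finite dimension has a twist whose module algebras contain
all algebras. We also show that in characteristic zero every finite
dimensional unital algebra is itself a quasialgebra.
\end{abstract}

\section*{Introduction}
If $H$ is a quasi-Hopf algebra, an algebra in the monoidal category
$_H{\cal M}$ is associative only up to the action of the reassociator of $H$.
Such objects are called {\it quasialgebras}. Albuquerque and Majid \cite{am}
discovered that the octonions $\OO$ are a quasialgebra, over a quasi-Hopf
algebra of dimension $8$. Albuquerque and Panaite \cite{ap} studied twisted
tensor products of quasialgebras, as models for products of nonassociative
spaces, and related them to associative smash products. Behind these works
lies the idea that nonassociativity can be treated by associative methods
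once a quasi-Hopf algebra accounts for it. One would like to know how far this
idea reaches. Which algebras are quasialgebras, or subalgebras of
quasialgebras? Do the quasialgebras over a given $H$ obey any law that can be
stated without the action of $H$?

The simplest twisted tensor products already raise these questions. They are
the algebras $\OO\ot B$ with $B$ associative, among them the matrix algebras
$M_n(\OO)$. Identities of low degree for octonion matrices were studied by
Bremner and Hentzel \cite{bh}. Zohrabi and Zusmanovich \cite{zz} asked which
identities and which subalgebras the Hermitian and skew-Hermitian octonion
matrices have. In another direction, Mal'cev \cite{mal} realized an arbitrary
algebra inside an associative one, by means of a new product in which some
fixed elements are inserted.

Our main result (Theorem \ref{main}) is that {\it every algebra is a
subalgebra of $\OO\ot B$ for some associative algebra $B$}. This holds over any
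field and for any octonion algebra. Thus, just as every associative algebra is
an algebra of (possibly infinite) matrices over the base field, every algebra
is an algebra of matrices over the octonions. If the embedding is required to
preserve a unit, there is exactly one obstruction: in characteristic different
from $2$, the unit must not be a sum of associators. Both statements follow
from a Poincar\'e--Birkhoff--Witt theorem for the universal choice of $B$. As
applications, the finite dimensional nilpotent algebras are exactly the
algebras of strictly triangular octonion matrices, $M_n(\OO)$ has no identity
of degree less than $2n$, and the multilinear identities of degree less than
$n$ of the Hermitian (skew-Hermitian) matrices of order $n$ all follow from
commutativity (anticommutativity).

Call a quasi-Hopf algebra {\it universal} if every algebra embeds in one of its
module algebras. By the main result it is enough to test this on the single
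algebra $\OO$. We use this to show that universality is the rule: every finite
dimensional complex quasi-Hopf algebra which is noncommutative of dimension at
least $5$, or commutative of sufficiently large dimension, has a universal
twist (Theorem \ref{twists}). In dimension at most $3$ there is none. We do not
decide the case of dimension $4$, nor all the commutative cases of small
dimension.

For finite dimensional algebras no embedding is needed. In the last section we
prove that, in characteristic zero, every unital algebra of dimension $n$ which
is not associative is a twist of the commutative algebra $k^n$, by a gauge
transformation on the group algebra of the symmetric group. We also show that
infinite matrices cannot be avoided in the main result.

Two earlier results are close to our method. Kuperberg's basis of $G_2$-webs
\cite{kup} contains all planar trivalent trees, so in characteristic zero the
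bracketings of the $7$-dimensional cross product are linearly independent;
this fact suggested the main theorem. Also, the quadratic parts of the
relations in Section \ref{sec2} include those of Smith's Calabi--Yau algebra
\cite{smith}, and our one type of ambiguity corresponds to his superpotential.

\section{Preliminaries}\label{sec1}
We work over a field $k$. An {\it algebra} is a vector space with a bilinear
product, with no identity or unit assumed. Subalgebras and embeddings need not
respect units unless we say so. The associative algebras denoted by $B$ are
unital. An {\it associator} is an element $(ab)c-a(bc)$. A {\it bracketing} of
length $n$ is a nonassociative monomial in which $x_1, \dots , x_n$ occur once
each, in this order.

For quasi-bialgebras $(H, \Delta , \va , \Phi )$ and quasi-Hopf algebras
\cite{d} we use the conventions of \cite{ap}, writing $\Delta (h)=h_1\ot h_2$
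and $\Phi =X^1\ot X^2\ot X^3$. The associativity constraints of $_H{\cal M}$
are denoted by $a_{U, V, W}:(U\ot V)\ot W\ra U\ot (V\ot W)$. An
{\it $H$-module algebra} is a left $H$-module $R$ with a unital product such
that
\[
(ab)c=(X^1\cdot a)[(X^2\cdot b)(X^3\cdot c)],\quad
h\cdot (ab)=(h_1\cdot a)(h_2\cdot b),\quad h\cdot 1=\va (h)1.
\]
By iterating these rules, for any two bracketings $P$, $Q$ of length $n$ we
find $\Xi \in H^{\ot n}$ such that, in every $H$-module algebra,
\begin{equation}\label{coh}
P(a_1, \dots , a_n)=Q(\Xi ^1\cdot a_1, \dots , \Xi ^n\cdot a_n).
\end{equation}
A {\it gauge transformation} is an invertible $F\in H\ot H$ with
$(\va \ot id)(F)=(id\ot \va )(F)=1$. It defines a twisted quasi-bialgebra
$H_F$, which is quasi-Hopf if $H$ is. If $F^{-1}=G^1\ot G^2$, the product
$a\bullet b=(G^1\cdot a)(G^2\cdot b)$ turns an $H$-module algebra $R$ into an
$H_F$-module algebra $R_{F^{-1}}$.

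If $B$ is associative and carries the trivial action, then $R\ot B$, with the
componentwise product, is again an $H$-module algebra. It is the twisted
tensor product in $_H{\cal M}$ whose twisting map is the flip.

An {\it octonion algebra} $\OO$ is a unital composition algebra of dimension
$8$; we refer to \cite{sv} for the following facts. It is simple, it has an
involution $x\mapsto \overline{x}$, and its trace $\tau (x)=x+\overline{x}\in k$
satisfies $\tau (1)=2$ and vanishes on associators. For associative $B$ we also
write $\tau$ for $\tau \ot id:\OO\ot B\ra B$. Checking on pure tensors, we get
\begin{equation}\label{trace}
\tau ((xy)z)=\tau (x(yz)), \;\;\;\forall \; x, y, z\in \OO\ot B.
\end{equation}
Over the algebraic closure of $k$ every octonion algebra becomes {\it split},
that is, isomorphic to Zorn's algebra of vector matrices. Its product is
\begin{equation}\label{zorn}
\begin{pmatrix}\alpha &u\\ v&\beta \end{pmatrix}
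\begin{pmatrix}\alpha '&u'\\ v'&\beta '\end{pmatrix}=
\begin{pmatrix}\alpha \alpha '+u\cdot v'&\alpha u'+u\beta '-v\times v'\\
v\alpha '+\beta v'+u\times u'&\beta \beta '+v\cdot u'\end{pmatrix},
\end{equation}
where $\alpha , \beta \in k$ and $u, v\in k^3$, and its trace is
$\alpha +\beta$.

If $\Gamma$ is a finite group and $\omega$ a normalized $3$-cocycle, the
functions on $\Gamma$ form a quasi-Hopf algebra $k_{\omega }(\Gamma )$ with
reassociator $\omega$, whose modules are the $\Gamma$-graded spaces. By
\cite{am}, if ${\rm char}(k)\neq 2$ the standard octonion algebra is a module
algebra over $k_{\phi }(\ZZ _2^3)$, where
$\phi (x, y, z)=(-1)^{\det (x, y, z)}$, and $\phi$ is a coboundary.

Finally we state Bergman's diamond lemma (\cite{berg}, Theorem 1.2) in the case
we need. Let the words in a free associative algebra $T$ be partially ordered,
compatibly with multiplication and with the descending chain condition. Let
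${\cal R}$ be a set of elements $r=W_r-f_r$, where the {\it leading words}
$W_r$ are distinct words of length $2$ and $f_r$ is a combination of words
smaller than $W_r$. For a word $W$, let $I_W$ be the span of the elements
$w'rw''$, with $r\in {\cal R}$ and $w'$, $w''$ words such that $w'W_rw''<W$.
Assume that
\begin{equation}\label{diamond}
rz-xr'\in I_{xyz}\;\;\mbox{ whenever $r, r'\in {\cal R}$, $W_r=xy$ and
$W_{r'}=yz$.}
\end{equation}
Then the words having no leading word as a subword form a basis of
$T/({\cal R})$.

\section{The octonionic envelope of an algebra}\label{sec2}
\begin{definition}
Let $\OO$ be an octonion algebra and $A$ a unital algebra. A trace on $A$ is a
linear map $t:A\ra k$ which vanishes on associators and satisfies $t(1)=2$. The
octonionic envelope of $(A, t)$ is the unital associative algebra $U(A, t)$
which is universal among those endowed with a linear map
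$\rho :A\ra \OO\ot U(A, t)$ such that, for all $a, b\in A$,
\begin{equation}\label{env}
\rho (1)=1,\qquad \rho (ab)=\rho (a)\rho (b),\qquad \tau (\rho (a))=t(a)1.
\end{equation}
\end{definition}
This is a variant of Tambara's universal algebra of coefficients \cite{tam}.
Explicitly, choose a basis $o_1, \dots , o_8$ of $\OO$ and write
$\rho (a)=\sum _lo_l\ot \rho _l(a)$. Then $U(A, t)$ is generated by the symbols
$\rho _l(a)$, linear in $a$, and its relations are the coordinates of
(\ref{env}). In particular the construction commutes with field extensions.
Our task is to show that it does not collapse.

In the rest of this section $\OO$ is split. Fix a basis $\{1\}\cup {\cal B}$ of
$A$. Let $T$ be the free associative algebra on the symbols $x(a)$, where
$a\in {\cal B}$ and $x$ is one of the seven {\it letters} $\beta$, $u_i$, $v_i$
($i=1, 2, 3$). Define $x(a)$ for all $a\in A$ by linearity, with $\beta (1)=1$
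and $u_i(1)=v_i(1)=0$, and put
\[
\alpha (a)=t(a)-\beta (a),\qquad
\rho (a)=\begin{pmatrix}\alpha (a)&u(a)\\ v(a)&\beta (a)\end{pmatrix}
\in \OO\ot T.
\]
The first and the third equation in (\ref{env}) hold by construction. The
bilinear expression
\[
r(a, b)=\rho (a)\rho (b)-\rho (ab)
\]
vanishes if $a=1$ or $b=1$. Hence $U(A, t)$ is the quotient of $T$ by the
coordinates of the elements $r(a, b)$ with $a, b\in {\cal B}$. We denote these
coordinates by $r_{\alpha }(a, b)$, $r_{\beta }(a, b)$, $r_{u_i}(a, b)$,
$r_{v_i}(a, b)$.

We order the letters by
\begin{equation}\label{order}
v_3>u_2>u_1>\beta >v_1>v_2>u_3.
\end{equation}
The {\it pattern} of a word $x_1(a_1)\cdots x_n(a_n)$ is $x_1\cdots x_n$. We
declare a word smaller than another if it is shorter, or if it has the same
length and a lexicographically smaller pattern. This partial order is
compatible with multiplication and has the descending chain condition.

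\begin{lemma}\label{leading}
For $a, b\in {\cal B}$, each coordinate of $r(a, b)$ has the form
$\pm x(a)y(b)$ plus smaller words, with the pattern $xy$ given in the last
column of the following table:
\[
\begin{array}{c|l|c}
\mbox{coordinate}&\mbox{terms of length $2$}&\mbox{leading pattern}\\ \hline
r_{\alpha }&\beta \beta +u_1v_1+u_2v_2+u_3v_3&u_2v_2\\
r_{\beta }&\beta \beta +v_1u_1+v_2u_2+v_3u_3&v_3u_3\\
r_{u_1}&u_1\beta -\beta u_1-v_2v_3+v_3v_2&v_3v_2\\
r_{u_2}&u_2\beta -\beta u_2-v_3v_1+v_1v_3&v_3v_1\\
r_{u_3}&u_3\beta -\beta u_3-v_1v_2+v_2v_1&\beta u_3\\
r_{v_1}&\beta v_1-v_1\beta +u_2u_3-u_3u_2&u_2u_3\\
r_{v_2}&\beta v_2-v_2\beta +u_3u_1-u_1u_3&u_1u_3\\
r_{v_3}&\beta v_3-v_3\beta +u_1u_2-u_2u_1&v_3\beta
\end{array}
\]
\end{lemma}
\begin{proof}
The middle column, where $xy$ stands for $x(a)y(b)$, is obtained from
(\ref{zorn}) by substituting $\alpha =t-\beta$. In each row the four terms begin
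with different letters, and (\ref{order}) selects the one indicated.
\end{proof}

\begin{lemma}\label{syzygy}
For all $a, b, c\in A$, the following relation holds in $T$:
\begin{equation}\label{syz}
\tau (r(a, b)\rho (c))-\tau (\rho (a)r(b, c))=
\tau (r(a, bc))-\tau (r(ab, c)).
\end{equation}
\end{lemma}
\begin{proof}
By the definition of $r$,
\begin{eqnarray*}
(\rho (a)\rho (b))\rho (c)&=&r(a, b)\rho (c)+r(ab, c)+\rho ((ab)c),\\
\rho (a)(\rho (b)\rho (c))&=&\rho (a)r(b, c)+r(a, bc)+\rho (a(bc)).
\end{eqnarray*}
Apply $\tau$ and subtract. The left hand sides cancel by (\ref{trace}), and the
last terms cancel because $t((ab)c)=t(a(bc))$.
\end{proof}

\begin{theorem}\label{pbw}
The words whose pattern has none of the eight leading patterns of Lemma
\ref{leading} as a subword form a basis of $U(A, t)$.
\end{theorem}
\begin{proof}
We apply the diamond lemma to the coordinates of the elements $r(a, b)$,
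$a, b\in {\cal B}$, multiplied by suitable signs. Their leading words are
distinct. The leading patterns begin with $v_3$, $u_2$, $u_1$ or $\beta$, and
end with $\beta$, $v_1$, $v_2$ or $u_3$. So two of them can overlap only in
$\beta$, and the only words to be considered in (\ref{diamond}) are
\[
W=v_3(a)\beta (b)u_3(c),\qquad a, b, c\in {\cal B}.
\]
Both $r_{v_3}$ and $r_{u_3}$ have leading coefficient $-1$, so we have to prove
that
\begin{equation}\label{amb}
r_{v_3}(a, b)u_3(c)-v_3(a)r_{u_3}(b, c)\in I_W.
\end{equation}
The right hand side of (\ref{syz}) is a linear combination of defining
relations, whose leading words are shorter than $W$; hence it lies in $I_W$. By
(\ref{zorn}), the two terms on the left hand side are
\begin{eqnarray*}
\tau (r(a, b)\rho (c))&=&r_{\alpha }(a, b)\alpha (c)+r_{\beta }(a, b)\beta (c)\\
&&+\sum _ir_{u_i}(a, b)v_i(c)+\sum _ir_{v_i}(a, b)u_i(c),\\
\tau (\rho (a)r(b, c))&=&\alpha (a)r_{\alpha }(b, c)+\beta (a)r_{\beta }(b, c)\\
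&&+\sum _iu_i(a)r_{v_i}(b, c)+\sum _iv_i(a)r_{u_i}(b, c).
\end{eqnarray*}
Since $v_3\beta$ is the largest leading pattern, all summands in the first
formula except $r_{v_3}(a, b)u_3(c)$ lie in $I_W$. Since $v_3$ is the largest
letter, all summands in the second except $v_3(a)r_{u_3}(b, c)$ lie in $I_W$.
Thus (\ref{syz}) gives (\ref{amb}).
\end{proof}

\section{An embedding $A\hookrightarrow \OO\ot B$ and applications}\label{sec3}
From now on $\OO$ is an arbitrary octonion algebra over $k$.

\begin{theorem}\label{main}
(i) Every algebra $A$ embeds in $\OO\ot B$ for some associative algebra $B$.
Consequently $A$ is isomorphic to an algebra of column-finite matrices over
$\OO$, which may be taken of countable size if $A$ has countable dimension.\\
(ii) Let $A\neq 0$ be unital. If ${\rm char}(k)\neq 2$, there is a unital
embedding of $A$ in some $\OO\ot B$ if and only if $1$ is not a sum of
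associators of $A$. If ${\rm char}(k)=2$, a unital embedding always exists.
\end{theorem}
\begin{proof}
Suppose first that $A$ is unital and has a trace $t$. We claim that
$\rho :A\ra \OO\ot U(A, t)$ is injective. This can be checked after a field
extension, so we may assume $\OO$ split. By Theorem \ref{pbw}, the elements $1$
and $\beta (a)$, $a\in {\cal B}$, are linearly independent in $U(A, t)$. So the
coordinate $\beta$ of $\rho$ is already injective.

(i) The algebra $A^+=k1\oplus A$ has the trace $t(\lambda 1+a)=2\lambda$, so we
may take $B=U(A^+, t)$. The regular representation embeds $B$ in the
column-finite matrices over $k$ indexed by a basis of $B$, and hence $\OO\ot B$
in those over $\OO$. If $A$ has countable dimension, so does $B$.

(ii) In characteristic $2$ the zero map is a trace. Otherwise a trace exists as
soon as $1$ is not a sum of associators. Conversely, if $1$ is a sum of
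associators in $\OO\ot B$, then (\ref{trace}) gives $2=0$ in $B$, so $B=0$.
\end{proof}

In the next two proofs we write $U=U(A^+, t)$, with $t$ as in the proof of (i).

\begin{corollary}\label{inv}
Every algebra $A$ with an involution $*$ embeds, compatibly with the
involutions, in $\OO\ot B$ for some associative algebra $B$ with involution. In
particular, if ${\rm char}(k)\neq 2$, every commutative algebra embeds in the
Hermitian part of some $\OO\ot B$, with the product $\frac12(xy+yx)$, and every
anticommutative algebra embeds in the skew-Hermitian part, with the product
$\frac12(xy-yx)$.
\end{corollary}
\begin{proof}
Let $\gamma$ be the involution of $\OO$. The map
$a\mapsto (\gamma \ot id)(\rho (a^*))$ from $A^+$ to $\OO\ot U^{op}$ satisfies
(\ref{env}). So there is an anti-endomorphism $\sigma$ of $U$ with
$(id\ot \sigma )(\rho (a))=(\gamma \ot id)(\rho (a^*))$, that is,
$(\gamma \ot \sigma )(\rho (a))=\rho (a^*)$. Applying this twice, we see that
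$\sigma ^2$ fixes the generators of $U$. Hence $\sigma$ is an involution. For
the last statement take $a^*=a$, respectively $a^*=-a$.
\end{proof}

\begin{corollary}\label{nil}
A finite dimensional algebra $A$ is nilpotent if and only if it embeds, for
some $n$, in the strictly upper triangular $n\times n$ matrices over $\OO$.
\end{corollary}
\begin{proof}
The condition is clearly sufficient. Let $A_i$ be the span of all products of
at least $i$ elements of $A$, so that $A_iA_j\subseteq A_{i+j}$, and assume
$A_N=0$. Choose a basis ${\cal B}$ of $A$ containing a basis of each $A_i$. Give
a generator $\rho _l(a)$, $a\in {\cal B}$, the weight $i$ if
$a\in A_i\setminus A_{i+1}$. The words of total weight at least $N$ span an
ideal $L$ of $U$. The algebra $B=U/L$ is finite dimensional, and the generators
act on it by strictly upper triangular matrices in a suitable basis.

It remains to see that $A\ra \OO\ot B$ is injective, and for this we may assume
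$\OO$ split. No word in a coordinate of $r(a, b)$ has smaller weight than the
leading one. Hence rewriting a word in the basis of Theorem \ref{pbw} does not
lower weights, and $L$ is spanned by the basis words of weight at least $N$.
The elements $\beta (a)$, $a\in {\cal B}$, have weight less than $N$, so they
stay independent in $B$.
\end{proof}

\begin{corollary}\label{ident}
(i) The bracketings of length $d$ are linearly independent as maps
$\OO^{\ot d}\ra \OO$.\\
(ii) $M_n(\OO)$ satisfies no nonzero identity of degree less than $2n$. Hence a
variety of algebras which contains $\OO$ and is closed under
$A\mapsto M_2(A)$ contains all algebras.\\
(iii) Let ${\rm char}(k)\neq 2$. Every multilinear identity of degree less than
$n$ of the algebra of Hermitian (skew-Hermitian) $n\times n$ matrices over $\OO$
follows from commutativity (anticommutativity).
\end{corollary}
\begin{proof}
(i) If $P$ is a bracketing, then
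$P(x_1\ot b_1, \dots , x_d\ot b_d)=P(x_1, \dots , x_d)\ot b_1\cdots b_d$. So a
linear relation among bracketings which holds in $\OO$ holds in every
$\OO\ot B$. By Theorem \ref{main} it holds in the free nonassociative algebra,
hence it is trivial.

(ii) We use the classical staircase argument. By linearization, an identity
gives a nonzero multilinear identity $f$ of degree $d<2n$. After renaming the
variables, the part $f_0$ of $f$ in which they occur in the order
$1, \dots , d$ is nonzero. Substitute
$x_1E_{11}, x_2E_{12}, x_3E_{22}, x_4E_{23}, \dots$, with $x_i\in \OO$. All
monomials outside $f_0$ vanish, so $f_0$ vanishes on $\OO$, contradicting (i).

(iii) Let $f$ be a multilinear identity of degree $d<n$, regarded as an element
of the free commutative (anticommutative) algebra. Substitute
$x_iE_{i, i+1}\pm \overline{x}_iE_{i+1, i}$ for the $i$-th variable and expand in
terms of the matrix product. A product of these $d$ matrices can have a nonzero
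$(1, d+1)$ entry only if they occur in the order $1, \dots , d$. Each monomial
of $f$ can be brought to this order in at most one way by interchanging
factors, and monomials which differ by more than a sign give different
bracketings. By (i), all monomials which can be brought to this order have
coefficient zero. Permuting the variables, we get $f=0$.
\end{proof}

\section{Universal quasi-Hopf algebras}\label{sec4}
\begin{definition}
A quasi-bialgebra $H$ is called universal if every algebra is isomorphic to a
subalgebra (not necessarily $H$-stable) of an $H$-module algebra.
\end{definition}

\begin{proposition}\label{test}
(i) A quasi-bialgebra $H$ is universal if and only if some $H$-module algebra
contains an octonion algebra. In particular, if ${\rm char}(k)\neq 2$ then
$k_{\phi }(\ZZ _2^3)$ is universal.\\
(ii) A quasi-bialgebra of dimension at most $3$ is not universal.
\end{proposition}
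\begin{proof}
(i) The condition is obviously necessary. If $\OO\subseteq R$, then $\OO\ot B$
is contained in the $H$-module algebra $R\ot B$, and Theorem \ref{main} applies.

(ii) The number of bracketings of length $n$ is a Catalan number, which exceeds
$3^n$ for large $n$. Fix $Q$ in (\ref{coh}) and let $P$ vary. The corresponding
elements $\Xi \in H^{\ot n}$ are linearly dependent, so all $H$-module algebras
satisfy a common nonzero identity.
\end{proof}

Our next aim is to produce octonions inside twisted module algebras. We do this
by solving their defining equations in formal power series.

\begin{proposition}\label{generic}
Let $H$ be a finite dimensional quasi-bialgebra and $H=Y\oplus Z$ a
decomposition into left ideals. Let
$D=D^1\ot D^2\in (Z\cap \ker \va )\ot (Y\cap \ker \va )$ be such that the map
$H\ra Z\ot Y$, $h\mapsto \Delta (h)D$, has an $H$-linear left inverse. Put
$K=k((s))$. Then $F=(1\ot 1+s^{-1}D)^{-1}$ is a gauge transformation on
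$K\ot H$, and the split octonion algebra over $K$ embeds in a
$(K\ot H)_F$-module algebra.
\end{proposition}
\begin{proof}
The determinant of left multiplication by $s+D$ is a monic polynomial in $s$, so
$F$ exists. It is a gauge transformation because $D\in \ker \va \ot \ker \va$.

Let $\OO$ be split. Consider the $H$-modules $X=H\ot \OO$, $X_Y=Y\ot \OO$,
$X_Z=Z\ot \OO$ and $N=H\ot \OO\ot \OO$, with $H$ acting on the first factor.
Define $H$-linear maps $m:N\ra X$ and $\delta _0, \delta _1:N\ra X\ot X$ by
\begin{eqnarray*}
m(h\ot a\ot b)&=&h\ot ab,\\
\delta _0(h\ot a\ot b)&=&(h_1D^1\ot a)\ot (h_2D^2\ot b),\\
\delta _1(h\ot a\ot b)&=&(h_1\ot a)\ot (h_2\ot b).
\end{eqnarray*}
By hypothesis $\delta _0$ takes values in $X_Z\ot X_Y$, and there is an
$H$-linear map $\kappa :X_Z\ot X_Y\ra N$ with $\kappa \circ \delta _0=id$.

Put $M_0=k$, $M_{n+1}=X_Y\ot M_n$ and $M=\bigoplus _nM_n$. For maps
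$\pi , \pi ':X\ot M\ra M$ write
$\pi *\pi '=\pi \circ (id\ot \pi ')\circ a_{X, X, M}$. We define $H$-linear maps
$\pi _j:X\ot M\ra M$, $j\geq 0$, as follows. On $X_Y\ot M_n$, the map $\pi _0$ is
the identity onto $M_{n+1}$, and $\pi _j=0$ for $j>0$. On $X_Z\ot M_0$ all
$\pi _j$ vanish. On $X_Z\ot M_{n+1}$ we put
\[
\pi _j=\theta _j\circ (\kappa \ot id)\circ a^{-1}_{X_Z, X_Y, M_n},
\]
where $\theta _j:N\ot M_n\ra M$ is given by
\[
\theta _j=\pi _j\circ (m\ot id)-
\sum _{p+q=j-1}(\pi _p*\pi _q)\circ (\delta _1\ot id).
\]
This formula involves only the maps $\pi _p$ with $p<j$ and the restriction of
$\pi _j$ to $X\ot M_n$. So the definition is valid, by induction on $j$ and, for
fixed $j$, on $n$. Since $\delta _0$ takes values in $X_Z\ot X_Y$, we have
\[
\sum _{p+q=j}(\pi _p*\pi _q)\circ (\delta _0\ot id)=
\pi _j\circ a_{X_Z, X_Y, M}\circ (\delta _0\ot id)=\theta _j.
\]
As $X$ is finite dimensional, $\pi =\sum _js^{j+1}\pi _j$ is a $K\ot H$-linear
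map $X\ot M((s))\ra M((s))$. Comparing the coefficients of $s^{j+1}$, we obtain
\begin{equation}\label{fock}
(\pi *\pi )\circ ((s^{-1}\delta _0+\delta _1)\ot id)=\pi \circ (m\ot id).
\end{equation}

Let $R$ be the tensor algebra of $K\ot X$ in the monoidal category of
$K\ot H$-modules, divided by the ideal generated by the image of
$s^{-1}\delta _0+\delta _1-m$. Let $\iota (a)\in R$ be the class of $1\ot a$, for
$a\in \OO$. The relations say that $\iota (a)\bullet \iota (b)=\iota (ab)$ in
$R_{F^{-1}}$. By (\ref{fock}), $\pi$ makes $M((s))$ a left $R$-module in the same
category. Since $\pi \neq 0$ and the elements $1\ot a$ generate the $H$-module
$X$, we have $\iota \neq 0$. The algebra $K\ot \OO$ is simple, so $\iota$ embeds
it in $R_{F^{-1}}$.
\end{proof}

For the rest of this section $H$ is a finite dimensional quasi-Hopf algebra over
$\CC$. We need three facts about its finite dimensional modules: the tensor
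product of a projective module with any module is projective, projective
modules are injective, and $\Ext ^1_H(\CC , \CC )=0$ (\cite{egno}, Propositions
4.2.12 and 6.1.3, Theorem 4.4.1). We denote by $P(W)$ the projective cover of a
simple module $W$. It occurs $\dim \Hom _H(Q, W)$ times in a projective module
$Q$, so $\dim W$ times in $H$.

\begin{lemma}\label{crit}
Let $H=Y\oplus Z$ as left modules, with $\va (Y)=0$, and put
$Z^+=Z\cap \ker \va$. If the module $H$ is isomorphic to a direct summand of
$Z^+\ot Y$, then some twist $H_F$ is universal.
\end{lemma}
\begin{proof}
The quotient of $Z\ot Y$ by $Z^+\ot Y$ is the projective module $Y$. So there is
a split monomorphism $H\ra Z\ot Y$ with image in $Z^+\ot Y$; let $D$ be the
image of $1$. The structure of $H$, the ideals $Y$ and $Z$, the element $D$ and a
left inverse are all defined over a finitely generated subfield $k$ of $\CC$.
The field $k((s))$ has the cardinality of the continuum, so it embeds in $\CC$
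over $k$. Apply Proposition \ref{generic} over $k$, extend scalars along this
embedding and use Proposition \ref{test}.
\end{proof}

\begin{theorem}\label{twists}
There is a constant $d_0$ with the following property. If $H$ is a finite
dimensional complex quasi-Hopf algebra which is either noncommutative with
$\dim H\geq 5$ or commutative with $\dim H\geq d_0$, then $H_F$ is universal for
some gauge transformation $F$.
\end{theorem}
\begin{proof}
We may assume $\dim H\geq 5$ throughout.

{\it Case 1: $H$ has a simple module $V$ with $\dim V\geq 2$.} Let $Y\simeq P(V)$
be a direct summand of $H$, with complement $Z$, and put $y=\dim Y\geq 2$.
Tensoring with $Y$ turns exact sequences into split ones, so
\[
H\ot Y\simeq (Z^+\ot Y)\oplus Y\oplus (Y\ot Y).
\]
By duality, the multiplicity of $P(W)$ in $Z^+\ot Y$ is therefore
\[
y\dim W-\delta _{V, W}-[W\ot Y^*:V],
\]
where the brackets denote a composition multiplicity. We claim that
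\[
\delta _{V, W}+[W\ot Y^*:V]\leq y\dim W/\dim V.
\]
For $W\not\simeq V$ this is a comparison of dimensions. For $W=V$, the module
$V\ot Y^*$ contains $V\ot V^*$, hence a trivial composition factor, and so
$[V\ot Y^*:V]\leq y-1$. Thus the multiplicity of $P(W)$ is at least
$\frac12y\dim W\geq \dim W$, and Lemma \ref{crit} applies.

In the remaining cases all simple modules have dimension $1$. They form a group
$\Gamma$ with unit $e$, and $g\ot P(h)\simeq P(gh)$. For
$J\subseteq \Gamma \setminus \{e\}$ take $Y=\bigoplus _{j\in J}P(j)$ and
$Z=\bigoplus _{g\notin J}P(g)$. Let $\Sigma$ be the set of composition factors of
$Z^+$; it contains $\Gamma \setminus (J\cup \{e\})$. The module $Z^+\ot Y$ has
the summands $P(gj)$ for $g\in \Sigma$, $j\in J$. So Lemma \ref{crit} applies if
\begin{equation}\label{cover}
\Sigma J=\Gamma .
\end{equation}

{\it Case 2: $H$ is not semisimple.} Then $P(e)$ is not simple. As
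$\Ext ^1(e, e)=0$, its radical has a composition factor $g\neq e$. Hence
$g\in \Sigma$ for every choice of $J$, and $hg$ is a composition factor of $P(h)$
for all $h$.

If $g^2\neq e$, take $J=\{g\}$. Then $e$ occurs in $P(g^{-1})\subseteq Z^+$, so
$\Sigma =\Gamma$.

If $g^2=e$ and there is $h\notin \{e, g\}$, take $J=\{g, h\}$. Then $h$ occurs in
$P(hg)\subseteq Z^+$, so $\Sigma \supseteq \Gamma \setminus \{e\}$. Since $J$ has
two elements, (\ref{cover}) follows.

If $\Gamma =\{e, g\}$, take $J=\{g\}$, so that $Z^+$ is the radical of $P(e)$. If
$e\notin \Sigma$, then $Z^+$ is semisimple, because $\Ext ^1(g, g)=0$. Being a
submodule of an indecomposable injective module, it is simple. This gives
$\dim H=4$, which is excluded. So $\Sigma =\Gamma$.

{\it Case 3: $H$ is semisimple.} Now $H$ is commutative, and
$H=\CC _{\omega }(\Gamma )$ for a $3$-cocycle $\omega$. The order of a finite group
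is bounded in terms of the orders of its abelian subgroups, because a maximal
abelian normal subgroup of a $p$-group is its own centralizer. Hence, given $n$,
every sufficiently large $\Gamma$ contains an element $g$ of order at least $15$,
or a subgroup $\ZZ _p^3$ with $p$ an odd prime, or a subgroup $\ZZ _2^n$.

In the first two situations take $J=\{g, g^3, g^7\}$, respectively a basis of
$\ZZ _p^3$. The six products of two elements of $J$ are distinct and lie outside
$J$. So for each $w\in \Gamma$ at most two of the three elements $wj^{-1}$,
$j\in J$, belong to $J\cup \{e\}$, and (\ref{cover}) holds.

In the third situation, recall that $H^3(\ZZ _2^n, \CC ^{\times })$ has exponent
$2$. It is therefore the image of $H^3(\ZZ _2^n, \{\pm 1\})$, which is spanned by
cup products of three linear forms. So on $\ZZ _2^n$ the cocycle $\omega$ is
cohomologous to $(-1)^f$, for a trilinear form $f$. If $n$ exceeds an absolute
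constant, $f$ vanishes identically on a subspace $E$ of dimension $3$. Indeed,
choose a basis of $E$ one vector at a time, each in a complement to the span of
the previous ones. Each vector has to satisfy at most $27$ homogeneous equations
of degree $1$, $2$ or $3$, and these have a nonzero solution by the
Chevalley--Warning theorem. On $E\simeq \ZZ _2^3$ both $\omega$ and $\phi$ are
coboundaries, so after twisting $H$ we may assume that they coincide there. Then
the octonions, graded by $E\subseteq \Gamma$, are an $H$-module algebra, and
Proposition \ref{test} applies.
\end{proof}

\section{Finite dimensional algebras as quasialgebras}\label{sec5}
In the first two results of this section ${\rm char}(k)=0$. For a subspace $V$ of
an algebra, $VV$ denotes the span of the products of two elements of $V$. We call
a unital algebra {\it square-zero} if it has the form $k1\oplus W$ with $WW=0$.

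\begin{lemma}\label{complement}
Let $A$ be a unital algebra of finite dimension $n\geq 3$ which is not
square-zero. Then $k1$ has a complement $V$ in $A$ such that $VV=A$.
\end{lemma}
\begin{proof}
Assume that $VV\neq A$ for every complement $V$. Let $1, w_1, \dots , w_{n-1}$ be
any basis. Let $L$ be the span of all commutators of $A$ and of the products
$w_iw_j$ with $i, j\geq 2$. For $s\in k^{\times }$, the vectors
$1-sw_1, w_2, \dots , w_{n-1}$ span a complement $V_s$, and $L\subseteq V_sV_s$.
So for $z\in L$ the $n$ vectors
\[
z,\qquad (1-sw_1)^2,\qquad (1-sw_1)w_i\quad (2\leq i\leq n-1)
\]
are dependent. Their determinant is a polynomial in $s$, hence it vanishes also at
$s=0$. This shows that $L$ lies in the span of $1, w_2, \dots , w_{n-1}$. Moreover
$1\notin L$. Otherwise we could take $z=1$ and replace the second vector by
$-2w_1+sw_1^2$, and the new determinant would be nonzero at $s=0$.

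The basis was arbitrary. So a commutator lies in every hyperplane containing $1$;
it is thus a scalar, and therefore zero. Similarly, if $x\notin k1$, taking
$w_2=x$ shows that $x^2\in k1+kx$. Then $(x-c)^2$ is a scalar for some $c\in k$,
and taking $w_2=x-c$ shows that $(x-c)^2=0$. In particular we can choose the
basis with $w_i^2=0$ for all $i$. For $i\neq j$, applying the same fact to
$w_i\pm w_j$, we find $c, c'\in k$ with
\[
2w_iw_j=2c(w_i+w_j)-c^2,\qquad -2w_iw_j=2c'(w_i-w_j)-c'^2.
\]
Adding these relations gives $c=c'=0$. So $A$ is square-zero, a contradiction.
\end{proof}

\begin{theorem}\label{finite}
Let $A$ be a unital algebra of finite dimension $n\geq 3$ which is not square-zero,
and let the symmetric group $S_n$ act on the algebra $k^n$ by permuting the
coordinates. Then $A\simeq (k^n)_{F^{-1}}$ for some gauge transformation $F$ on
$kS_n$. Consequently, every finite dimensional unital algebra is a module algebra
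over a semisimple quasi-Hopf algebra.
\end{theorem}
\begin{proof}
Let $V\subset k^n$ be the space of vectors with sum zero. It is a nontrivial
absolutely simple $S_n$-module. For the standard idempotents and distinct
$i, j, l$ we have $(e_i-e_j)(e_i-e_l)=e_i$, so $VV=k^n$. Identify $A$ with $k^n$
as a vector space, matching the units and sending the complement from Lemma
\ref{complement} to $V$. The two products restrict to surjections
$\mu _A, \mu :V\ot V\ra k^n$. Hence $\mu _A=\mu \circ g$ for some linear
automorphism $g$ of $V\ot V$.

Write $kS_n=\End (V)\times H'$ as algebras; the counit vanishes on $\End (V)$.
Let $F^{-1}\in kS_n\ot kS_n$ have the component $g$ in $\End (V)\ot \End (V)$ and
the component $1$ in the other three factors. Then $F$ is a gauge transformation.
The product $\bullet$ has the unit $1$ and equals $\mu _A$ on $V\ot V$, so it is
the product of $A$.

Square-zero algebras and unital algebras of dimension at most $2$ are associative,
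so they are module algebras over $k$. This proves the last statement.
\end{proof}

We end by showing that Theorems \ref{main} and \ref{finite} cannot be merged: no
single finite dimensional $H$ accommodates all finite dimensional algebras inside
finite dimensional module algebras. The field is again arbitrary.

\begin{proposition}\label{limit}
Let ${\cal J}_m$ be the unital algebra with basis $1, e_1, \dots , e_m$ and
$e_ie_j=\delta _{ij}1$. If ${\cal J}_m$ embeds in a finite dimensional module
algebra $R$ over a quasi-bialgebra $H$, then $\dim H\geq m$. In particular, if
${\rm char}(k)\neq 2$, then ${\cal J}_9$ embeds in no $M_n(\OO)$.
\end{proposition}
\begin{proof}
Assume that $d=\dim H$ is finite, and let $u\in R$ be the image of $1$. Define
bracketings by $P_0=x$ and $P_h=a_h(P_{h-1}b_h)$. For multi-indices
$i, j\in \{1, \dots , m\}^h$, the value of $P_h$ at $x=u$, $a_p=e_{i_p}$,
$b_p=e_{j_p}$ is $\delta _{ij}u$. Apply (\ref{coh}) with $Q$ the product of a
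bracketing of $a_h, \dots , a_1, x$ and a bracketing of $b_1, \dots , b_h$. Expanding
the last $h$ tensor factors of $\Xi$ in a basis of $H^{\ot h}$, we get
\[
\delta _{ij}u=\sum _{l=1}^{d^h}y_{il}z_{lj},\qquad y_{il}, z_{lj}\in R.
\]
Apply a linear form with value $1$ at $u$ and expand the $z_{lj}$ in a basis of
$R$. It follows that the identity matrix of size $m^h$ has rank at most
$d^h\dim R$. This holds for all $h$, so $m\leq d$.

For the last statement, extend $k$ so that $\OO$ becomes the standard octonion
algebra. Then $M_n(\OO)$ is a module algebra over $k_{\phi }(\ZZ _2^3)$, which has
dimension $8$.
\end{proof}

\begin{remark}{\em
In infinite dimension the passage to subalgebras is necessary: the free unital
nonassociative algebra on $c, x_1, x_2, \dots$ is a module algebra over no
quasi-bialgebra. Indeed, let $f$ be the linear form equal to $1$ on the monomials
$(x_ix_i)c$ and to $0$ on all other monomials. The bilinear form
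$(y, z)\mapsto f(yz)$ has rank at most $3$. If $\Phi$ were a sum of $N$ pure
tensors, the infinite identity matrix with entries
$f((x_ix_j)c)=f((X^1\cdot x_i)[(X^2\cdot x_j)(X^3\cdot c)])$ would have rank at
most $3N$.}
\end{remark}

\end{document}
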